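\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Real}{Re}
\renewcommand{\Re}{\Real}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\mE}{\mathsf{E}}
\newcommand{\me}{\mathsf{e}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Am}{A_{\max}}

\title{A short proof of the classification of Airy dynamics on star graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

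\begin{document}

\begin{abstract}
Mugnolo, Noja and Seifert determined the vertex conditions under which the Airy
operator on a metric star graph is skew-self-adjoint or generates a contraction
semigroup. We derive both results from one cycle of three short implications.
The only operator-theoretic results quoted are the theorems of Lumer--Phillips
and Stone. No adjoint of an extension and no characteristic root has to be
computed. The same cycle lists all admissible vertex conditions explicitly and
decides which graphs carry a unitary dynamics. Countably many edges are allowed.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Airy equation
\begin{equation}\label{airy}
\frac{\partial u}{\partial t}
=\alpha\frac{\partial^3u}{\partial x^3}+\beta\frac{\partial u}{\partial x},
\end{equation}
the linear part of the Korteweg--de Vries equation, posed on a metric star graph
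$\mG$. The edges of $\mG$ form a finite or countable set $\mE=\mE_-\cup\mE_+$.
An edge $\me$ is a copy $I_\me$ of $(-\infty,0)$ if $\me\in\mE_-$ and of
$(0,\infty)$ if $\me\in\mE_+$, and all edges meet at $0$. Each edge has its own
real coefficients. As in \cite{MNS}, we assume that for some $M\ge1$
\begin{equation}\label{eq:bounds}
M^{-1}\le\alpha_\me\le M,\qquad|\beta_\me|\le M\qquad(\me\in\mE).
\end{equation}
The problem is to find the conditions at the vertex for which \eqref{airy} is
governed by a unitary group, or by a contraction semigroup, on $L^2(\mG)$.

It was solved by Mugnolo, Noja and Seifert \cite{MNS}, and Seifert \cite{Sei}
carried the solution over to general metric graphs. Their results underlie later
work on the nonlinear equation on star graphs, for instance \cite{AC,CdN}. To
describe them, let $A_0$ be the right-hand side of \eqref{airy} on test functions
supported away from the vertex, and let $\Am$ be the same expression on
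$H^3(\mG)$. Collect the boundary values of $u,u',u''$ in a vector
$\gamma u\in\cG=\cG_-\oplus\cG_+$, where the two summands belong to $\mE_-$ and
$\mE_+$. Integration by parts gives
\[
(\Am u\mid v)+(u\mid\Am v)=-\omega(\gamma u,\gamma v)
\]
with an indefinite Hermitian form $\omega$ on $\cG$. For a subspace
$X\subseteq\cG$, let $A_X$ be $\Am$ with the vertex condition $\gamma u\in X$, and
let $X^\perp$ be the $\omega$-orthogonal companion of $X$.

The main result of \cite{MNS} has two parts. First, the skew-self-adjoint
extensions of $A_0$ are exactly the $A_X$ with $X=X^\perp$. For the graph $X$ of a
densely defined operator $L$ from $\cG_-$ to $\cG_+$, this says that $L$ is unitary
for the indefinite inner products of $\cG_\pm$. Second, such an $L$, if closed,
gives a contraction semigroup exactly when $L$ and its indefinite adjoint
$L^\sharp$ are contractions for these inner products.

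We write $\omega$ as a difference of squares,
$\omega(x,x)=\norm{x^\out}^2-\norm{x^\inn}^2$, and compare three properties of an
extension $A$ of $A_0$:
\begin{enumerate}[(i)]
\item $A$ generates a contraction semigroup;
\item the vertex condition of $A$ is $x^\inn=Tx^\out$, with $T$ a Hilbert space
contraction;
\item $A=A_X$, where $X$ is closed, $\omega\ge0$ on $X$ and $\omega\le0$ on
$X^\perp$.
\end{enumerate}
Any two of these have been compared before, and each comparison has an easy and a
harder direction.

For graphs of operators, (i)$\Leftrightarrow$(iii) is the second part of the
result above. In \cite{MNS}, and in the shorter account in \cite{Sei}, the
direction (i)$\Rightarrow$(iii) is obtained by determining $A^*$ and passing to the
adjoint semigroup. The skew-self-adjoint case is treated separately there, through
the boundary systems of \cite{SSVW}.

The equivalence (i)$\Leftrightarrow$(ii) goes back to Phillips \cite{Phi}. The
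shortest treatments we know, and the work closest to this note, are those of
Waurick and Wegner \cite[Theorem 2.1]{WW} and of Arendt, Chalendar and Eymard
\cite[Theorems 3.10 and 4.2]{ACE}, which concern abstract skew-symmetric
operators. For (ii)$\Rightarrow$(i) they show that $A$ is maximal dissipative, and
then need Phillips' theorem that such an operator, if densely defined, is a
generator.

Finally, (ii)$\Leftrightarrow$(iii) is the classical description of maximal
semidefinite subspaces of a Krein space by angular operators \cite{Bog}. Here the
work lies in (iii)$\Rightarrow$(ii), where $T$ must be shown to be everywhere
defined.

The observation of this note is that the three \emph{easy} directions form a cycle,
\[
\text{(i)}\Rightarrow\text{(ii)}\Rightarrow\text{(iii)}\Rightarrow\text{(i)}.
\]
Hence none of the harder directions needs a proof. Running the cycle for $A$ and
for $-A$ settles the skew-self-adjoint case. Counting the components of $x^\inn$
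and $x^\out$ replaces the explicit solution of a cubic equation, by which
\cite{MNS} finds the deficiency indices. The simplification lies in this
arrangement, and we claim no novelty for the single steps. The step
(i)$\Rightarrow$(ii) follows \cite[Theorems 2.5 and 3.10]{ACE} and \cite{WW}, and
the use of $\pm A$ is also found in both papers. The step (iii)$\Rightarrow$(i) is
the usual dense range argument that accompanies the Lumer--Phillips theorem.
Sums and differences of boundary values as coordinates are familiar from the theory
of boundary triples.

Statement numbers in \cite{MNS} refer to the arXiv version of August 2016; the
journal version may differ. Three statements of that preprint need an amendment,
and we prove them in their sharp form. In its Theorem 3.8, a subspace with
$X=X^\perp$ need not be the graph of an operator $L$. In its Theorem 3.15, $L$ must
be closed, which is automatic on a finite graph. The formulations in
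\cite[Theorems 4.1 and 4.2]{Sei} already avoid these two points. In its
Proposition 3.1, the condition $|\mE_-|=|\mE_+|$ is necessary for a unitary
dynamics only if the graph is finite.

Section~\ref{sec:half} collects the calculus on one edge, which every approach
needs. Section~\ref{sec:star} contains the cycle and the classification.
Section~\ref{sec:ex} gives examples, among them those that force the first two
amendments.

\section{The case of a single edge}\label{sec:half}

Inner products are linear in the first argument. Let $I$ be $(-\infty,0)$ or
$(0,\infty)$, let $\alpha,\beta$ satisfy \eqref{eq:bounds}, and put
\begin{equation}\label{eq:B}
Hu:=\alpha u'''+\beta u',\qquad
\tau u:=\begin{pmatrix}u(0)\\u'(0)\\u''(0)\end{pmatrix},\qquad
B:=\begin{pmatrix}-\beta&0&-\alpha\\0&\alpha&0\\-\alpha&0&0\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:edge}
\begin{enumerate}[(a)]
\item If $u\in L^2(I)$ and the distribution $Hu$ lies in $L^2(I)$, then
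$u\in H^3(I)$ and $\norm{u}_{H^3}^2\le C(\norm{u}^2+\norm{Hu}^2)$, where $C$ depends
only on $M$.
\item The map $\tau\colon H^3(I)\to\C^3$ is bounded and has a linear right inverse.
\item For $u,v\in H^3(I)$ one has $(Hu\mid v)+(u\mid Hv)=\pm(B\tau u\mid\tau v)$,
with the sign $+$ on $(0,\infty)$ and $-$ on $(-\infty,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $J\subseteq I$ be an open interval of length $1$. Since
$(\alpha u''+\beta u)'=Hu$, we have $\alpha u''+\beta u\in H^1(J)$. This gives first
$u\in H^2(J)$ and then $u\in H^3(J)$. In the norm of $L^2(J)$,
\[
\norm{u'''}\le M\norm{Hu}+M^2\norm{u'},\qquad
\norm{u'}+\norm{u''}\le\varepsilon\norm{u'''}+C_\varepsilon\norm{u},
\]
the second being the standard interpolation inequality, valid for all
$\varepsilon>0$. The choice $\varepsilon=1/(2M^2)$ gives the estimate on $J$. Now
sum over unit intervals that tile $I$.

(b) Boundedness is Sobolev's embedding. A right inverse is
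$(a,b,c)\mapsto\chi(x)(a+bx+cx^2/2)$, where $\chi\in C_c^\infty(\R)$ equals $1$
near $0$.

(c) Integrate the identity
\[
(Hu)\overline v+u\overline{Hv}
=\bigl(\alpha u''\overline v-\alpha u'\overline{v'}+\alpha u\overline{v''}
+\beta u\overline v\bigr)'
\]
over $I$, using that functions in $H^1(I)$ vanish at infinity.
\end{proof}

\section{The case of a star graph}\label{sec:star}

Let $L^2(\mG)$ and $H^3(\mG)$ be the Hilbert sums of the spaces $L^2(I_\me)$ and
$H^3(I_\me)$. Define
\[
\Am u:=(\alpha_\me u_\me'''+\beta_\me u_\me')_{\me\in\mE},\qquad D(\Am):=H^3(\mG).
\]
The operator $A_0$ is the restriction of $\Am$ to those $u$ with
$u_\me\in C_c^\infty(I_\me)$ for all $\me$. It is immaterial below whether
infinitely many of these $u_\me$ are allowed to be non-zero.

The boundary space is $\cG:=\cG_-\oplus\cG_+$ with $\cG_\pm:=\ell^2(\mE_\pm;\C^3)$,
and $\gamma u:=(\tau u_\me)_{\me\in\mE}$. Let $B_\pm$ act on $\cG_\pm$ edge by edge
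through the matrices \eqref{eq:B}. By \eqref{eq:bounds} these operators are bounded
and boundedly invertible. The forms of \cite{MNS} are
\[
\langle\cdot\mid\cdot\rangle_\pm:=(B_\pm\cdot\mid\cdot),\qquad
\omega(x,y):=\langle x_-\mid y_-\rangle_--\langle x_+\mid y_+\rangle_+
\qquad(x,y\in\cG).
\]

Next we introduce coordinates. For $x=(x_\me^0,x_\me^1,x_\me^2)_{\me\in\mE}\in\cG$
define $p,r\in\ell^2(\mE)$ and $q_\pm\in\ell^2(\mE_\pm)$ by
\begin{equation}\label{eq:pqr}
p_\me:=x_\me^0,\qquad
r_\me:=\mp\bigl(\alpha_\me x_\me^2+\tfrac12\beta_\me x_\me^0\bigr),\qquad
(q_\pm)_\me:=\sqrt{\alpha_\me}\,x_\me^1\qquad(\me\in\mE_\pm),
\end{equation}
and set
\[
x^\out:=\Bigl(\frac{p-r}{\sqrt2},\,q_-\Bigr)\in
\cK_\out:=\ell^2(\mE)\oplus\ell^2(\mE_-),\qquad
x^\inn:=\Bigl(\frac{p+r}{\sqrt2},\,q_+\Bigr)\in
\cK_\inn:=\ell^2(\mE)\oplus\ell^2(\mE_+).
\]

\begin{proposition}\label{prop:basic}
\begin{enumerate}[(a)]
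\item If $v,g\in L^2(\mG)$ and $(A_0\varphi\mid v)+(\varphi\mid g)=0$ for all
$\varphi\in D(A_0)$, then $v\in D(\Am)$ and $\Am v=g$.
\item The operator $\Am$ is closed. The map $\gamma\colon D(\Am)\to\cG$ is
continuous for the graph norm, is onto, and vanishes on $D(A_0)$.
\item $(\Am u\mid v)+(u\mid\Am v)=-\omega(\gamma u,\gamma v)$ for all
$u,v\in D(\Am)$.
\item The map $x\mapsto(x^\out,x^\inn)$ is a topological isomorphism of $\cG$ onto
$\cK_\out\oplus\cK_\inn$, and
\[
\omega(x,y)=(x^\out\mid y^\out)-(x^\inn\mid y^\inn)\qquad(x,y\in\cG).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (a)--(c), sum Lemma~\ref{lem:edge} over the edges; its constants do not depend
on $\me$. In particular, the graph norm of $\Am$ is equivalent to the norm of
$H^3(\mG)$. In (d), the change of coordinates and its inverse are bounded by
\eqref{eq:bounds}. Moreover
\[
\omega(x,x)=\norm{q_-}^2-\norm{q_+}^2-2\Re(r\mid p)
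=\norm{x^\out}^2-\norm{x^\inn}^2,
\]
and polarization gives the formula.
\end{proof}

For a subspace $X\subseteq\cG$, let $A_X$ be the restriction of $\Am$ to
$\gamma^{-1}(X)$, and let
\[
X^\perp:=\{y\in\cG;\ \omega(x,y)=0\text{ for all }x\in X\}.
\]
By (b), $A_X$ extends $A_0$ and $\gamma D(A_X)=X$, so that $A_X$ determines $X$.
By (c), $A_X$ is \emph{dissipative}, meaning $\Re(A_Xu\mid u)\le0$ on $D(A_X)$, if
and only if $\omega(x,x)\ge0$ on $X$. For a bounded operator
$T\colon\cK_\out\to\cK_\inn$ we put
\[
X_T:=\{x\in\cG;\ x^\inn=Tx^\out\}.
\]
By (d), $X_T$ determines $T$.

We quote two textbook theorems about a densely defined operator $A$ on a Hilbert
space; see \cite[Section II.3]{EN}. All semigroups are strongly continuous.
\begin{itemize}
\item \emph{Lumer--Phillips.} $A$ generates a contraction semigroup if and only if
$A$ is closed and dissipative and $1-A$ has dense range. In that case $1-A$ is onto.
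\item \emph{Stone.} $A$ is skew-self-adjoint if and only if it generates a unitary
group, that is, if and only if both $A$ and $-A$ generate contraction semigroups.
\end{itemize}

\subsection{Generators of contraction semigroups}

\begin{theorem}\label{thm:contr}
For an extension $A$ of $A_0$ the following are equivalent.
\begin{enumerate}[(i)]
\item $A$ generates a contraction semigroup.
\item $A=A_{X_T}$ for a linear contraction $T\colon\cK_\out\to\cK_\inn$.
\item $A=A_X$ for a closed subspace $X\subseteq\cG$ with $\omega(x,x)\ge0$ for
$x\in X$ and $\omega(y,y)\le0$ for $y\in X^\perp$.
\end{enumerate}
\end{theorem}

\begin{proof}
The letters (a)--(d) refer to Proposition~\ref{prop:basic}.

(i)$\Rightarrow$(ii). Let $u\in D(A)$ and $\varphi\in D(A_0)$. Since
$\Re(A_0\varphi\mid\varphi)=0$, for every scalar $z$
\[
0\ge\Re\bigl(A(u+z\varphi)\mid u+z\varphi\bigr)
=\Re(Au\mid u)+\Re\bigl(z\,[(A_0\varphi\mid u)+(\varphi\mid Au)]\bigr).
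\]
So the square bracket vanishes, and $A\subseteq\Am$ by (a). By (c) and (d),
$\norm{x^\inn}\le\norm{x^\out}$ for $x\in\gamma D(A)$. Thus $x^\out\mapsto x^\inn$
is a well-defined linear contraction on a subspace of $\cK_\out$. Extend it by
continuity, and by zero on the orthogonal complement, to a contraction $T$. Then
$A\subseteq A_{X_T}$, and $A_{X_T}$ is dissipative. The injective map $1-A_{X_T}$
extends the surjective map $1-A$, so the two coincide.

(ii)$\Rightarrow$(iii). By (d), $X_T$ is closed and
\begin{equation}\label{eq:perp}
X_T^\perp=\{y\in\cG;\ y^\out=T^*y^\inn\}.
\end{equation}
Both sign conditions follow from $\norm{T^*}=\norm{T}\le1$.

(iii)$\Rightarrow$(i). The operator $A_X$ is densely defined and dissipative, and
it is closed by (b). Let $v$ be orthogonal to the range of $1-A_X$, so that
\[
(\Am u\mid v)-(u\mid v)=0\qquad(u\in D(A_X)).
\]
Taking $u\in D(A_0)$, we get from (a) that $v\in D(\Am)$ and $\Am v=-v$. By (c) the
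displayed identity now says that $\gamma v\in X^\perp$. Hence, by (c) again,
$2\norm{v}^2=\omega(\gamma v,\gamma v)\le0$. So $v=0$, and the Lumer--Phillips
theorem applies.
\end{proof}

\subsection{Generators of unitary groups}

Proposition~\ref{prop:basic} remains true if $A_0$, $\Am$, $\omega$ are replaced by
their negatives and the labels ``in'' and ``out'' are exchanged. The proof of
Theorem~\ref{thm:contr} used nothing else about the Airy operator. That theorem
therefore holds for extensions of $-A_0$ with the same replacements.

\begin{theorem}\label{thm:unit}
For an extension $A$ of $A_0$ the following are equivalent.
\begin{enumerate}[(i)]
\item $A$ is skew-self-adjoint.
\item $A=A_{X_T}$ for a unitary operator $T\colon\cK_\out\to\cK_\inn$.
\item $A=A_X$ for a subspace $X\subseteq\cG$ with $X=X^\perp$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). By Stone's theorem, Theorem~\ref{thm:contr} applies to $A$ and
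to $-A$. So $A=A_X$, where $X=\{x^\inn=Tx^\out\}=\{x^\out=Sx^\inn\}$ with
contractions $T$ and $S$. These are inverse to each other, hence unitary.

(ii)$\Rightarrow$(iii). This is \eqref{eq:perp} with $T^*=T^{-1}$.

(iii)$\Rightarrow$(i). The space $X=X^\perp$ is closed and $\omega$ vanishes on it.
So condition (iii) of Theorem~\ref{thm:contr} holds for both $\omega$ and $-\omega$,
and $\pm A$ generate contraction semigroups.
\end{proof}

The equivalence (i)$\Leftrightarrow$(iii) is \cite[Theorem 3.7]{MNS}. We can also
read off which graphs admit such extensions, and the deficiency indices of
\cite[Proposition 3.1]{MNS}.

\begin{corollary}\label{cor:bal}
$A_0$ has a skew-self-adjoint extension if and only if $|\mE_-|=|\mE_+|$ or $\mE$ is
infinite. Moreover,
\[
\dim\ker(1-\Am)=|\mE_-|+2|\mE_+|,\qquad\dim\ker(1+\Am)=2|\mE_-|+|\mE_+|.
\]
\end{corollary}

\begin{proof}
The two numbers on the right are $\dim\cK_\inn$ and $\dim\cK_\out$, and a unitary
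$T$ exists exactly when they agree. Next, by Theorem~\ref{thm:contr} with $T=0$, the
operator $1-\Am$ maps $\{u;\ (\gamma u)^\inn=0\}$ bijectively onto $L^2(\mG)$. This
subspace is therefore complementary to $\ker(1-\Am)$ in $D(\Am)$. So
$u\mapsto(\gamma u)^\inn$ is a continuous bijection of $\ker(1-\Am)$ onto
$\cK_\inn$. The same argument applies to $-\Am$.
\end{proof}

\subsection{Vertex conditions given by an operator}

It remains to translate the theorems into the language of \cite{MNS}. Let $L$ be a
densely defined operator from $\cG_-$ to $\cG_+$, with graph $G(L)\subseteq\cG$, and
write $A_L:=A_{G(L)}$. The adjoint $L^\sharp$ is defined by declaring
$L^\sharp y=z$ if $\langle Lx\mid y\rangle_+=\langle x\mid z\rangle_-$ for all
$x\in D(L)$. In other words,
\begin{equation}\label{eq:sharp}
G(L)^\perp=\{(L^\sharp y,y);\ y\in D(L^\sharp)\}.
\end{equation}
One calls $L$ a \emph{$(\cG_-,\cG_+)$-contraction} if
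$\langle Lx\mid Lx\rangle_+\le\langle x\mid x\rangle_-$ on $D(L)$, and
$(\cG_+,\cG_-)$-contractions are defined in the same way. One calls $L$
\emph{$(\cG_-,\cG_+)$-unitary} if it is injective, has dense range and satisfies
$L^\sharp=L^{-1}$.

\begin{corollary}\label{cor:L}
Let $L$ be a densely defined operator from $\cG_-$ to $\cG_+$.
\begin{enumerate}[(a)]
\item $A_L$ generates a contraction semigroup if and only if $L$ is closed, $L$ is a
$(\cG_-,\cG_+)$-contraction and $L^\sharp$ is a $(\cG_+,\cG_-)$-contraction.
\item $A_L$ is skew-self-adjoint if and only if $G(L)=G(L)^\perp$, and this holds if
and only if $L$ is $(\cG_-,\cG_+)$-unitary.
\end{enumerate}
A subspace with $X=X^\perp$ is the graph of a $(\cG_-,\cG_+)$-unitary operator if
and only if $X\cap\cG_-=X\cap\cG_+=\{0\}$.
\end{corollary}

\begin{proof}
By \eqref{eq:sharp}, the three conditions in (a) are the three conditions of
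Theorem~\ref{thm:contr}(iii) for $X=G(L)$.

If $X=X^\perp$, then $X\cap\cG_\pm$ is the set of vectors in $\cG_\pm$ that are
$\langle\cdot\mid\cdot\rangle_\pm$-orthogonal to the projection of $X$ to $\cG_\pm$.
Since $B_\pm$ is invertible, it follows that
\begin{equation}\label{eq:dense}
X\cap\cG_\pm=\{0\}\iff\text{the projection of $X$ to $\cG_\pm$ is dense.}
\end{equation}
The first equivalence in (b) is Theorem~\ref{thm:unit}. By \eqref{eq:sharp},
$G(L)=G(L)^\perp$ means that $L$ is injective with $L^{-1}=L^\sharp$. The range of
$L$ is then dense by \eqref{eq:dense}, because $G(L)\cap\cG_+=\{0\}$. This proves (b).

The graph of an injective operator meets $\cG_-$ and $\cG_+$ trivially. Conversely,
if $X=X^\perp$ meets both trivially, then $X$ is the graph of an operator, which is
densely defined by \eqref{eq:dense} and unitary by (b).
\end{proof}

\begin{remark}
If $L$ and $L^\sharp$ are contractions but $L$ is not closed, then the closure $X$
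of $G(L)$ satisfies Theorem~\ref{thm:contr}(iii), since $X^\perp=G(L)^\perp$. Thus
$A_X$ is a generator. It is the closure of $A_L$, because $\gamma$ has a bounded
right inverse.
\end{remark}

\begin{remark}
All proofs above remain valid for real scalars, with ``unitary'' read as
``orthogonal''. For Stone's theorem in real Hilbert spaces see
\cite[Proposition 4.1]{ACE}.
\end{remark}

\section{Examples}\label{sec:ex}

\begin{example}[Separated first derivatives]\label{ex:sep}
Let $Y\subseteq\ell^2(\mE)$ be a closed subspace with orthogonal projection $P$, and
let $U\colon\ell^2(\mE_-)\to\ell^2(\mE_+)$ be bounded. With $p,r$ as in
\eqref{eq:pqr} for $x=\gamma u$, the vertex conditions of \cite[Section 3.3]{MNS}
read
\[
p\in Y,\qquad r\text{ is orthogonal to }Y,\qquad u'(0+)=Uu'(0-).
\]
The first two together are equivalent to $p+r=(2P-1)(p-r)$. So these conditions
describe $X_T$ for
\[
T=(2P-1)\oplus\alpha_+^{1/2}U\alpha_-^{-1/2},
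\]
where $\alpha_\pm$ is multiplication by $(\alpha_\me)_{\me\in\mE_\pm}$. The
reflection $2P-1$ is unitary. Hence the dynamics is contractive, respectively
unitary, if and only if $U$ is so for the $\ell^2$-norms with weights $\alpha_\me$.
\end{example}

\begin{example}[A unitary dynamics that comes from no $L$]
Take one edge of each kind, with $\alpha_\me=1$ and $\beta_\me=0$, and choose
$Y=\{0\}$ and $U=1$ in Example~\ref{ex:sep}. The conditions
\[
u(0-)=u(0+)=0,\qquad u'(0+)=u'(0-)
\]
give a unitary group, so their boundary space satisfies $X=X^\perp$. They leave
$u''(0+)$ free. Thus $X\cap\cG_+\ne\{0\}$, and $X$ is not the graph of an operator
from $\cG_-$ to $\cG_+$. The argument for \cite[Theorem 3.8]{MNS} misses this case
because it infers $y=0$ from $\langle y\mid y\rangle_+=0$, which fails for
$y=(0,0,1)$.
\end{example}

\begin{example}[Closedness cannot be omitted]
Let $\mE_-$ and $\mE_+$ be two copies of $\mathbb N$, with $\alpha_\me=1$ and
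$\beta_\me=0$, so that $\cG_-$ and $\cG_+$ can be identified. Let $L$ be the identity
restricted to finitely supported sequences. Then $L$ is densely defined and
$L^\sharp$ is the identity on $\cG_+$, so both are contractions. But $A_L$ is a
proper restriction of the generator that belongs to the identity on all of $\cG_-$.
Hence $A_L$ is not a generator.
\end{example}

\end{document}
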